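\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Or}{\mathrm O}
\newcommand{\I}{\mathrm I}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\title{Orbit equations for $p$-adic Whittaker functions\\ and zeta functions of orthogonal groups}
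\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ormann's orbit equation writes a $p$-adic Whittaker function as a sum over the orbits of the discriminant kernel of a lattice. It requires that $p$ be odd and that the lattice split sufficiently many hyperbolic planes. We classify the orbits, prove an orbit equation for all lattices over all $p$-adic fields, and determine exactly when it has the original form. We then prove, in all dimensions, a second orbit equation for the normalized Whittaker function of Kudla's program, which H\"ormann had found for the ternary lattice of the modular curve. Its terms are zeta functions of the orthogonal groups of the complementary lattices. We compute these zeta functions for every lattice. As a consequence, the global orbit equation holds without any ambiguity at the bad primes.
\end{abstract}

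\section{Introduction}

Consider quadratic lattices $L$ and $M$ of ranks $m$ and $n$ over the integers $\oo$ of a $p$-adic field $F$, with $L$ integral, and a homomorphism $\kappa:M\to L^*/L$. The volume of the set of isometries $M\to (L\perp H^s)^*$ lifting $\kappa$, where $H$ is the hyperbolic plane, is denoted by $\mu(L,M,\kappa;s)$. Up to an elementary factor it is a Whittaker function, that is, an Euler factor of a Fourier coefficient of a Siegel Eisenstein series. The volume of the discriminant kernel $\Or'(L)$ is interpolated in the same way by a function $\lambda(L;s)$. The central result of H\"ormann's article \cite{H} is the \emph{orbit equation} \cite[Theorem 5.10]{H}
\begin{equation}\label{old}
\lambda(L;s)^{-1}\mu(L,M,\kappa;s)=\sum_{\text{orbits }\alpha}\lambda(\alpha^\perp;s)^{-1},
\end{equation}
for $F=\Q_p$, $p\ne2$, and $L$ splitting $n$ hyperbolic planes. (It is stated there for $\mathrm{SO}'$-orbits, which needs a small correction; see Remark \ref{SO}.) It is a main tool in the computation of arithmetic volumes of orthogonal Shimura varieties in \cite{H2}, where the orbits index the pieces of a special cycle. Three problems remain open in \cite{H}:
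\begin{enumerate}
\item The prime $2$ is excluded.
\item The hypothesis on $L$ is restrictive. It forces $n\le m/2$, and it excludes the small lattices needed to express a general Schwartz function by cosets.
\item The functions related to heights are $\tl=|d(L)|^{-s/2}\lambda$ and $\tm=|d(M)|^{s/2}\mu$, and for these (\ref{old}) fails when there is more than one orbit. The derivative of the global equation is therefore obtained only modulo logarithms of bad primes \cite[Theorem 10.5]{H}. A substitute is found for the single lattice $ac-b^2$, with $n=1$ and $p\ne2$, by comparing explicit formulas \cite[Theorem 12.6]{H}. Its terms are zeta functions of quadratic orders.
\end{enumerate}
This article solves all three.

In section \ref{SVOL} we compute $\lambda$ for all lattices. In section \ref{SORB} we glue $L$ and $M$ along $\kappa$ to a lattice $G$ of rank $m+n$. For $s\ge n$ the orbits correspond bijectively to the set $\cS$ of integral lattices $N\supseteq G$ in which $L$ is primitive. With the formal differences $\Lambda_N=N\ominus H^n$ in place of the complements $\alpha^\perp$, we get \emph{without any hypothesis} (Theorem \ref{first})
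\[
\lambda(L;s)^{-1}\mu(L,M,\kappa;s)=\sum_{N\in\cS}\lambda(\Lambda_N;s)^{-1}.
\]
Apart from the trivial case $\mu\equiv0$, the original equation (\ref{old}) holds \emph{if and only if} $G$ splits $n$ hyperbolic planes (Theorem \ref{sharp}).

Sections \ref{SNORM} and \ref{SZETA} contain our main results, which concern the third problem. There is a unique function $\cE(\Lambda;s)$ of a lattice such that, for maximal $L$,
\begin{equation}\label{new}
\tl(L;s)^{-1}\tm(L,M,\kappa;s)=\sum_{N\in\cS}\cE(\Lambda_N;s).
\end{equation}
For arbitrary $L$ the same holds after adding explicit terms from the overlattices of $L$ to the left side, and these terms cannot be avoided (Theorem \ref{second}, Proposition \ref{unique}). For \emph{every} integral lattice $\Lambda$ of rank $r\ge1$ we prove (Theorem \ref{zeta})
\[
\cE(\Lambda;s)=\frac{|d(\Lambda)|^{-\frac{s+r-1}{2}}}{\prod_{i=1}^{r-1}(1+q^{-s-i})}
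\sum_{g\in \Or(\Lambda_F)/\Or'(\Lambda)}[\Lambda+(g-1)\Lambda^*:\Lambda]^{-(s+r-1)},
\]
where $q$ is the order of the residue field. Each term of (\ref{new}) has a functional equation (Theorem \ref{FE}). In section \ref{SBIN} we recover the example of \cite{H}, now including $p=2$. Section \ref{SGLOB} gives the exact global equations. We prove nothing about heights here.

Several ingredients are known. The decomposition of a density into primitive densities is classical \cite[\S5.6]{Ki}. For unimodular $L$, Theorem \ref{first} amounts to the lattice counting formula of Cho and Yamauchi \cite{CY}, cf.\ \cite[Lemma 3.3.2]{LZ}. For odd $p$ a general formula of another kind, which does not separate the orbits, is due to Sato and Hironaka \cite{SH}. We glue lattices as in \cite{Ni}; an analytic counterpart is the Fourier--Jacobi expansion of Siegel Eisenstein series \cite{Bo}. Volumes are computed from a smooth model, as in \cite{GY}. The idea of writing a Whittaker function as a sum of spherical functions is that of Hironaka and Sato \cite{HS}, who treat the Siegel series, i.e.\ $L=H^n$. The series above is a doubling integral \cite{GPR} of the trivial representation; for maximal lattices, integrals of this kind occur in \cite{MS}. The functional equation is deduced from that of the Siegel series \cite{Ik}.

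\section{Notation and basic definitions}

\begin{para}
Let $F$ be a finite extension of $\Q_p$, with $p$ arbitrary. Let $\pi$ be a uniformizer, $\FF=\oo/\pi\oo$, and $|\pi|=q^{-1}$. A \textbf{lattice} is a free $\oo$-module $L$ of finite rank with a non-degenerate quadratic form $Q$ on $L_F=L\otimes F$. We put $\langle v,w\rangle=Q(v+w)-Q(v)-Q(w)$, and write $d(L)$ for the Gram determinant, $L^*\subset L_F$ for the dual, and $L^-$ for $(L,-Q)$. The lattice is \textbf{integral} if $Q(L)\subseteq\oo$, and \textbf{unimodular} if moreover $L=L^*$. An \textbf{overlattice} of $L$ is an \emph{integral} lattice $L'$ with $L\subseteq L'\subset L_F$. An integral lattice without proper overlattices is \textbf{maximal}. Indices are cardinalities, so that $|d(L')|=[L':L]^2|d(L)|$. For $a<0$, a product $\prod_{i=1}^a c_i$ means $\prod_{i=a+1}^0c_i^{-1}$.
\end{para}

\begin{para}\label{virtual}
For an integral lattice $N$, let $R\subseteq N/\pi N$ be the space of vectors in the radical of the bilinear form on which $Q$ vanishes. Let $k(N)$ be the dimension of $(N/\pi N)/R$. Put $\eps(N)=0$ if $k(N)$ is odd. Otherwise put $\eps(N)=1$ if this space is hyperbolic, and $\eps(N)=-1$ if not. By Hensel's lemma, $N$ splits $t$ hyperbolic planes if and only if $k(N)>2t$ or $(k(N),\eps(N))=(2t,1)$.

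A \textbf{virtual lattice} is a symbol $\Lambda=N\ominus H^t$, with $N$ an integral lattice up to isometry and $t\ge0$. We identify it with $(N\perp H)\ominus H^{t+1}$. It has the invariants
\[
r=\operatorname{rank}N-2t,\qquad |d|=|d(N)|,\qquad k=k(N)-2t,\qquad \eps=\eps(N).
\]
Its overlattices are the $\Lambda'=N'\ominus H^t$, indexed by the overlattices $N'$ of $N$, and $\Lambda'/\Lambda$ means $N'/N$. This is consistent because the overlattices of $N\perp H$ are the $N'\perp H$. We call $\Lambda$ \textbf{genuine} if it can be written with $t=0$. This happens if and only if $N$ splits $H^t$, that is, $k>0$ or $(k,\eps)=(0,1)$.
\end{para}

\begin{para}
Throughout, $L$ is an integral lattice of rank $m\ge0$, $M$ is any lattice of rank $n\ge0$, and $\kappa\in\Hom(M,L^*/L)$. Let $\I(M,L,\kappa)$ be the set of isometries $\alpha:M\to L^*$ which lift $\kappa$. The \textbf{discriminant kernel}
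\[
\Or'(L)=\{g\in \Or(L_F)\mid (g-1)L^*\subseteq L\}
\]
acts on it. We put $\alpha^\perp=L\cap\alpha(M)^\perp$, and call $\alpha$ \textbf{primitive} if $L^*/\alpha(M)$ is torsion free. We call $\kappa$ \textbf{admissible} if $Q(\kappa x)\equiv Q(x)$ modulo $\oo$ for all $x\in M$. Otherwise all the sets $\I(M,L\perp H^s,\kappa)$ are empty. \emph{From now on $\kappa$ is admissible.}
\end{para}

\begin{para}\label{measure}
Let $\Quad(M)$ be the module of $\oo$-valued quadratic forms on $M$. Give $\Hom(M,L)$ and $\Quad(M)$ the volume $1$. The map $\alpha\mapsto Q\circ\alpha$ is submersive over the non-degenerate forms, so the set of isometries $M_F\to L_F$ carries a fibre measure. Its multiple by
\begin{equation}\label{factor}
|d(L)|^{\frac n2}\,|d(M)|^{\frac{n+1-m}{2}}
\end{equation}
depends only on $L_F$ and $M_F$. This is the \textbf{canonical measure} of \cite[\S3]{H}, and all volumes refer to it. For integers $s\ge0$ we put
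\[
\mu(L,M,\kappa;s)=\vol \I(M,L\perp H^s,\kappa).
\]
\end{para}

The next lemma is contained, for $F=\Q_p$, in \cite[Theorem 5.2, Lemma A.1]{H}.

\begin{lem}\label{orbitvol}
For $\alpha\in\I(M,L,\kappa)$ we have $\vol(\Or'(L)\alpha)=\vol\Or'(L)/\vol\Or'(\alpha^\perp)$.
\end{lem}
\begin{proof}
Put $\Lambda=\alpha^\perp$. Orthogonal projection maps $L^*$ onto $\Lambda^*$. Hence $(g-1)L^*=(g-1)\Lambda^*$ if $g\alpha=\alpha$, and the stabilizer of $\alpha$ is $\Or'(\Lambda)$.

The three measures are invariant, so it remains to compare them at the identity. Since they do not depend on the lattices, we may do so with $L=M\perp\Lambda$. The differential of $g\mapsto Q\circ g$ at $1$ is then block triangular. Two diagonal blocks are the differentials defining the other two measures. The third sends $\Hom(\Lambda,M)$ to the bilinear forms on $\Lambda\times M$, and has determinant $d(M)^{m-n}$. The quotient of the factors (\ref{factor}) is $|d(M)|^{m-n}$, which compensates for it.
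\end{proof}

\section{The volume of the discriminant kernel}\label{SVOL}

\begin{defn}\label{deflambda}
For a virtual lattice $\Lambda$ with invariants $r,|d|,k,\eps$ we put
\[
\lambda(\Lambda;s)=|d|^{\,s+\frac{r-1}{2}}\;\frac{\prod_{i=1}^{\lfloor k/2\rfloor}(1-q^{-2s-2i})}{1+\eps q^{-s-k/2}}.
\]
\end{defn}

\begin{thm}\label{volume}
Let $s\ge0$ be an integer. If $\Lambda\perp H^s$ is genuine, then
\[
\vol\Or'(\Lambda\perp H^s)=2\prod_{i=1}^s(1-q^{-2i})\cdot\lambda(\Lambda;s).
\]
Otherwise $\lambda(\Lambda;\cdot)^{-1}$ has a simple zero at $s$.
\end{thm}
\begin{proof}
In the second case either $k<-2s$, and the factor with $i=-s$ gives the zero, or $(k,\eps)=(-2s,-1)$, and $1+\eps q^{-s-k/2}$ does. In the first case the definition of $\lambda$ reduces us to $s=0$. So let $\Lambda$ be a lattice.

For $X\in\Hom(\Lambda^*,\Lambda)$ define $f(X)\in\Quad(\Lambda^*)$ by $f(X)(y)=\langle y,Xy\rangle+Q(Xy)$. This is a polynomial map over $\oo$, and $\Or'(\Lambda)=1+f^{-1}(0)$. Suppose $f(X)\equiv0$ modulo $\pi$. Then
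\[
\langle(1+X)y,Xz\rangle+\langle z,Xy\rangle\equiv0\qquad(y,z\in\Lambda^*).
\]
So $(1+X)y\in\pi\Lambda^*$ implies $Xy\in\pi\Lambda$, hence $y\in\pi\Lambda^*$. Thus $1+X$ is an automorphism of $\Lambda^*$. The differential of $f$ at $X$ sends $Y$ to the form $\langle(1+X)y,Yy\rangle$, and is therefore surjective. Hensel's lemma and (\ref{factor}), for the pair $(\Lambda,\Lambda^*)$, give
\[
\vol\Or'(\Lambda)=|d|^{\frac{r-1}{2}}q^{-\frac{r(r-1)}{2}}A(W),\qquad W=\Lambda/\pi\Lambda,
\]
where $A(W)$ counts the linear maps $X:W^\vee\to W$ with $y(Xy)+Q(Xy)=0$ for all $y$.

Write $W=W_0\oplus R$ with $R$ as in \ref{virtual}, and let $t=r-k$. The block $W_0^\vee\to W_0$ of $X$ has to solve the equation for $W_0$, and the block $R^\vee\to W_0$ is arbitrary. Then the block $W_0^\vee\to R$ is determined, and the block $R^\vee\to R$ is determined up to an alternating form. Hence $A(W)=q^{kt+t(t-1)/2}A(W_0)$.

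If the bilinear form on $W_0$ is non-degenerate, then $A(W_0)=\#\Or(W_0)$. Otherwise $q$ is even, $k$ is odd, and $W_0=W_1\perp\FF z$ with $W_1$ non-degenerate and $Q(z)=1$. Identify $W_1^\vee$ with $W_1$ and write $X(y,c)=(g-1)y+cw+(\ell(y)+cx)z$. The equation becomes
\[
Q(gy)=Q(y)+\ell(y)^2,\qquad \langle gy,w\rangle=\ell(y),\qquad x^2+x=Q(w).
\]
The first condition says that $g\in\mathrm{Sp}(W_1)$, and determines $\ell$. The second determines $w$. Now $Q\circ g^{-1}=Q+\langle\cdot,w\rangle^2$ has Arf invariant $\mathrm{Arf}(Q)+Q(w)$ and is equivalent to $Q$. So the third equation has two solutions, and $A(W_0)=2\,\#\mathrm{Sp}_{k-1}(\FF)$.

The orders of the finite classical groups now give in all cases, including $k=0$,
\[
q^{-\frac{k(k-1)}2}A(W_0)=2\,(1+\eps q^{-k/2})^{-1}\prod_{i=1}^{\lfloor k/2\rfloor}(1-q^{-2i}).\qedhere
\]
\end{proof}

The reflection in a vector of unit length belongs to the discriminant kernel. So for a lattice $\Lambda$ and $s\ge1$, our $\lambda(\Lambda;s)$ is that of \cite[Definition 5.9]{H}.

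\section{The local orbit equation}\label{SORB}

\begin{para}\label{glue}
Define the \textbf{glued lattice}
\[
G=G(L,M,\kappa)=\{(x,v)\in M\times L^*\mid v+L=\kappa(x)\}\subset M_F^-\perp L_F.
\]
It is integral because $\kappa$ is admissible, and $|d(G)|=|d(L)d(M)|$. Let $\cS=\cS(L,M,\kappa)$ be the finite set of overlattices $N$ of $G$ with $N\cap L_F=L$. For any overlattice $N$ of $G$ put
\[
\Lambda_N=N\ominus H^n,
\]
a virtual lattice of rank $m-n$. We identify $\cS(L\perp H^s,M,\kappa)$ with $\cS$ by $N\mapsto N\perp H^s$.

An $N\in\cS$ is integral and contains $L$, so its projection to $L_F$ lies in $L^*$. Hence $N=G(L,M',\kappa')$ for a unique lattice $M'\supseteq M$ in $M_F$ and a unique admissible extension $\kappa'$ of $\kappa$. To $\alpha\in\I(M,L,\kappa)$ we attach
\[
M_\alpha=\{x\in M_F\mid \alpha x\in L^*\},\qquad G_\alpha=\{(x,\alpha x+v)\mid x\in M_\alpha,\ v\in L\}\in\cS.
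\]
Then $G_\alpha=G(L,M',\kappa')$ if and only if $\alpha$ is a primitive element of $\I(M',L,\kappa')$.
\end{para}

\begin{thm}[classification of orbits]\label{orbits}\quad
\begin{enumerate}
\item $G_\alpha\cong\alpha^\perp\perp H^n$.
\item For each $s\ge0$, the map $\alpha\mapsto G_\alpha$ is a bijection from the set of $\Or'(L\perp H^s)$-orbits in $\I(M,L\perp H^s,\kappa)$ onto the set of $N\in\cS$ for which $\Lambda_N\perp H^s$ is genuine. For $s\ge n$ this is all of $\cS$.
\end{enumerate}
\end{thm}
\begin{proof}
1. The graph $\Gamma$ of $\alpha|_{M_\alpha}$ is totally isotropic, and $G_\alpha=\Gamma\oplus L$. Since $\alpha(M_\alpha)$ is primitive in $L^*$, the pairing maps $L$ onto $\Hom(\Gamma,\oo)$, with kernel $\alpha^\perp$. Write $L=\alpha^\perp\oplus C$. Then $\Gamma\oplus C$ is unimodular and has the totally isotropic summand $\Gamma$, so it is isometric to $H^n$. It splits off, with complement isometric to $\Gamma^\perp/\Gamma\cong\alpha^\perp$.

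Applying this to the identity of $L^*$, we see that
\begin{equation}\label{double}
D(L)=\{(u,v)\in L^*\times L^*\mid u-v\in L\}\subset L_F^-\perp L_F
\end{equation}
is isometric to $H^m$. For $g\in\Or(L_F)$, the map $(1,g)$ preserves $D(L)$ if and only if $g\in\Or'(L)$.

2. It suffices to treat $s=0$. Clearly $G_\alpha$ depends only on the orbit. Let $\alpha,\beta\in\I(M',L,\kappa')$ be primitive. The submodules $\pr_2^{-1}(\alpha M')$ and $\pr_2^{-1}(\beta M')$ of $D(L)$ are primitive. As $\alpha\equiv\beta$ modulo $L$, the map $(u,\alpha x)\mapsto(u,\beta x)$ is an isometry between them. By Theorem \ref{witt} it extends to $D(L)$. The extension fixes $L\times0$ pointwise, so it has the form $(1,g)$. Then $g\in\Or'(L)$ and $g\alpha=\beta$. This proves injectivity.

By 1., every $G_\alpha$ splits $H^n$. Conversely, suppose that $N=G(L,M',\kappa')$ does. Choose a lift $a:M'\to L^*$ of $\kappa'$ and an $\oo$-valued bilinear form $B$ on $M'$ with $B(x,x)=Q(x)-Q(ax)$. Realize $H^n$ as $M'\oplus\Hom(M',\oo)$ with $Q(y,\eta)=\eta(y)$. Then
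\[
\beta(x)=(ax,\ x,\ B(\cdot,x))
\]
is a primitive element of $\I(M',L\perp H^n,\kappa')$. By 1., $\beta^\perp$ has the same $k$ and $\eps$ as $N$, so it contains a copy of $H^n$. Every embedding of $H^n$ into $L\perp H^n$ is primitive. By the injectivity just proved, some $g\in\Or'(L\perp H^n)$ moves this copy to the standard one. Then $g\beta$ takes values in $L^*$, and $G_{g\beta}=N$.
\end{proof}

\begin{thm}[orbit equation]\label{first}
For all $L,M,\kappa$ and all integers $s\ge0$,
\[
\lambda(L;s)^{-1}\mu(L,M,\kappa;s)=\sum_{N\in\cS}\lambda(\Lambda_N;s)^{-1}.
\]
\end{thm}
\begin{proof}
If $\Lambda_N\perp H^s$ is genuine, $N$ corresponds to an orbit with this complement. Its volume is $\lambda(L;s)/\lambda(\Lambda_N;s)$ by Lemma \ref{orbitvol} and Theorem \ref{volume}. The remaining terms vanish by Theorem \ref{volume}.
\end{proof}

In particular $\mu$ is a rational function of $q^{-s}$, and we regard the theorem as an identity in $s\in\mathbb C$.

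\begin{thm}\label{sharp}
The following are equivalent.
\begin{enumerate}
\item Equation (\ref{old}), with the sum over the $\Or'(L)$-orbits in $\I(M,L,\kappa)$, holds for all $s$.
\item The orbits are stable: for each $s$, representatives of these orbits are also representatives of the $\Or'(L\perp H^s)$-orbits in $\I(M,L\perp H^s,\kappa)$.
\item $G(L,M,\kappa)$ splits $n$ hyperbolic planes.
\item $\I(M,L,\kappa)$ contains a primitive element.
\end{enumerate}
They hold for all $(M,\kappa)$ of rank $n$ if and only if $L$ splits $n$ hyperbolic planes.
\end{thm}
\begin{proof}
By Theorem \ref{orbits}, 2.\ says that every $\Lambda_N$ is genuine. So does 1., because every term in Theorem \ref{first} is positive at $s=n$. A copy of $H^n$ in $G$ splits off from every overlattice, which gives the equivalence with 3. Condition 4.\ says that $G=G_\alpha$ for some $\alpha$, which is 3.\ again. Finally $L\subseteq G$ always, and if $\kappa=0$ and $Q(M)\subseteq\pi\oo$, then $G=M^-\perp L$ has the same $k$ and $\eps$ as $L$.
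\end{proof}

\begin{rem}\label{SO}
In \cite{H} the orbits are taken under $\mathrm{SO}'(L)=\Or'(L)\cap\mathrm{SO}(L_F)$. This makes no difference if each $\alpha^\perp$ represents a unit, for example if $k(G)>2n$. In general $\Or'$ has to be used. For $L=H$ and $M=\langle\pi\rangle$, the vectors $(1,\pi)$ and $(\pi,1)$ represent two $\mathrm{SO}'$-orbits, which merge in $H\perp H$. The left side of (\ref{old}) and each of the two terms on the right are equal to $q^s+1$ for $s\ge1$.
\end{rem}

\section{The normalized orbit equation}\label{SNORM}

\begin{para}
We put
\[
\tl(\Lambda;s)=|d(\Lambda)|^{-\frac s2}\lambda(\Lambda;s),\qquad \tm(L,M,\kappa;s)=|d(M)|^{\frac s2}\mu(L,M,\kappa;s).
\]
These are the functions of \cite[10.3]{H}, except that $\tm$ has there a further factor $|2|^{s/2}$, independent of the lattices. Since $|d(N)|=[N:G]^2|d(L)d(M)|$, Theorem \ref{first} reads
\begin{equation}\label{weighted}
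\tl(L;s)^{-1}\tm(L,M,\kappa;s)=\sum_{N\in\cS}[N:G]^{-s}\,\tl(\Lambda_N;s)^{-1}.
\end{equation}
The weights $[N:G]^{-s}$ are not determined by the complements. We remove them by redistributing the terms.
\end{para}

\begin{defn}\label{defE}
For a finite $\oo$-module $A$ with $\rho=\dim A/\pi A$, put
\[
\phi(A;s)=(\#A)^{-s}\prod_{i=0}^{\rho-1}(1-q^{s+i}).
\]
For a virtual lattice $\Lambda$ put
\[
\cE(\Lambda;s)=\sum_{\Lambda'\text{ overlattice of }\Lambda}\phi(\Lambda'/\Lambda;s)\,\tl(\Lambda';s)^{-1}.
\]
\end{defn}

Thus $\cE(\Lambda;0)=\lambda(\Lambda;0)^{-1}$ always, and $\cE=\tl^{-1}$ for maximal lattices.

\begin{thm}[normalized orbit equation]\label{second}
For all $L,M,\kappa$,
\[
\sum_{L'}\phi(L'/L;s)\,\tl(L';s)^{-1}\,\tm(L',M,\kappa_{L'};s)=\sum_{N\in\cS}\cE(\Lambda_N;s).
\]
Here $L'$ runs over the overlattices of $L$ with $\kappa(M)\subseteq L'^*/L$, and $\kappa_{L'}:M\to L'^*/L'$ is induced by $\kappa$. In particular (\ref{new}) holds for maximal $L$. Under the conditions of Theorem \ref{sharp}, the right side is $\sum_\alpha\cE(\alpha^\perp;s)$, taken over the $\Or'(L)$-orbits.
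\end{thm}
\begin{proof}
The right side is
\[
\sum_{P}\tl(\Lambda_P;s)^{-1}\sum_{N\in\cS,\ N\subseteq P}\phi(P/N;s),
\]
where $P$ runs over all overlattices of $G$. Fix $P$ and put $L'=P\cap L_F$. As $P$ is integral, $\kappa(M)\subseteq L'^*/L$. Moreover $G(L',M,\kappa_{L'})=G+L'$. So the $P$ belonging to a given $L'$ form the set $\cS(L',M,\kappa_{L'})$.

A lattice $N$ between $G$ and $P$ lies in $\cS$ if and only if $N/G$ meets $(G+L')/G\cong L'/L$ trivially. By Lemma \ref{count}, the inner sum is $\phi(L'/L;s)\,[P:G+L']^{-s}$. Now apply (\ref{weighted}) to each $L'$.
\end{proof}

The terms with $L'\ne L$ vanish at $s=0$. They change the continuation of the representation density, but not the density itself. The next statement shows that the shape of the theorem is forced.

\begin{prop}\label{unique}\quad
\begin{enumerate}
\item $\cE$ is the only function on isometry classes of integral lattices for which $\tl(L;s)^{-1}\tm(L,M,0;s)=\sum_\alpha\cE(\alpha^\perp;s)$ whenever $L=H^n$ and $M$ is integral of rank $n$.
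\item Let $L$ be non-maximal and $n\ge1$. Then the quotient of $\sum_{N\in\cS}\cE(\Lambda_N;s)$ by $\tm(L,M,\kappa;s)$ is not the same for all $(M,\kappa)$ of rank $n$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Given $\Lambda$, take $L=D(\Lambda)$ as in (\ref{double}) and $M=\Lambda^-$. The isometry $x\mapsto(x,0)$ is primitive with complement $\Lambda$. The complements of the other orbits have smaller $\ord d$. Use induction on $\ord d$.

2. Put $r=m-n$ and let $s\to+\infty$. By (\ref{weighted}),
\[
\tl(L';s)^{-1}\tm(L',M,\kappa_{L'};s)=[L':L]^{1-r-s}\,|d(G)|^{\frac{1-r-s}{2}}\,(1+O(q^{-s})).
\]
Each $\phi(A;s)$ is bounded, and $\phi(\FF;s)=q^{-s}-1$. By Theorem \ref{second}, the quotient is
\[
\tl(L;s)^{-1}\bigl(1-c\,q^{1-r-s}+O(q^{-2s})\bigr),
\]
where $c$ counts the overlattices $L'$ of index $q$ with $\kappa(M)\subseteq L'^*/L$. For $\kappa=0$ all of them are counted. Since $L'^*\ne L^*$, there is a $\kappa$ for which one is not, and every $\kappa$ is admissible for some non-degenerate form on $M$.
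\end{proof}

\section{Zeta functions of orthogonal groups}\label{SZETA}

\begin{para}
We first interpret the terms as integrals over the orbits. Let $L=L_0\perp H^n$, and let $e_1,\dots,e_n,f_1,\dots,f_n$ be a hyperbolic basis of $H^n$. For an isometry $\alpha:M_F\to L_F$ and a basis $x_1,\dots,x_n$ of $M$ put
\[
h(\alpha)=|d(M)|^{-\frac12}\,\bigl|\det(\langle\alpha x_i,e_j\rangle)\bigr|,\qquad J(s)=\prod_{i=1}^n\frac{1-q^{-i}}{1-q^{-s-i}}.
\]
The function $h$ does not depend on the choice of the lattice $M$ in $M_F$. This is the reason for the normalization $\tm$.
\end{para}

\begin{lem}\label{integral}
For $\operatorname{Re}s>0$ we have $\int_{\I(M,L,\kappa)}h^s=J(s)\,\tm(L,M,\kappa;s)$.
\end{lem}
\begin{proof}
Let $s\ge0$ be an integer. A lift of $\kappa$ to $(L\perp H^s)^*$ is a triple $(a,A,B)$. Here $a:M\to L_0^*$ lifts $\kappa$, and $A,B$ are the integral $(n+s)\times n$ matrices of pairings with the $e_j$ and the $f_j$. The induced form on $M$ is $Q(ax)+{}^tx\,{}^t\!AB\,x$.

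Let $R\subseteq\oo^n$ be the span of the rows of $A$. For fixed $A$, the matrix ${}^t\!AB$ is uniformly distributed among the matrices with columns in $R$. For $R$ of finite index, the set of $A$ with row span $R$ has measure
\[
[\oo^n:R]^{-n-s}\prod_{i=1}^n(1-q^{-s-i}),
\]
and the other $A$ form a null set. A square matrix $A$ has $|\det A|=[\oo^n:R]^{-1}$. So two measures have the same image in the space of quadratic forms: $J(s)$ times the Haar measure on the lifts to $(L\perp H^s)^*$, and $|\det A|^s$ times the Haar measure on the lifts to $L^*$.

On the non-degenerate forms both images have continuous densities, given by the fibre integrals. Evaluate them at the form of $M$ and insert (\ref{factor}). This gives
\[
J(s)\,|d(M)|^{s}\mu(L,M,\kappa;s)=\int_{\I(M,L,\kappa)}|\det A|^s.
\]
Both sides are meromorphic functions of $X=q^{-s}$ on $|X|<1$, and they agree on a sequence tending to $0$. Hence they are equal.
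\end{proof}

\begin{thm}\label{period}
Let $L=L_0\perp H^n$, $\alpha\in\I(M,L,\kappa)$ and $\operatorname{Re}s>0$. Then
\[
\int_{\Or'(L)\alpha}h^s=J(s)\,\tl(L;s)\sum_{N\in\cS,\ N\supseteq G_\alpha}\phi(N/G_\alpha;s)\,\tl(\Lambda_N;s)^{-1}.
\]
If $L$ is maximal, the last sum is $\cE(\alpha^\perp;s)$.
\end{thm}
\begin{proof}
By Theorems \ref{orbits} and \ref{sharp}, both sides are functions of $G_\alpha$, which runs through $\cS$. Fix $N_1=G(L,M_1,\kappa_1)\in\cS$ and sum over all $G_\alpha\supseteq N_1$. On the left we get the integral over $\I(M_1,L,\kappa_1)$. On the right, by Lemma \ref{count} with $B=0$, we get
\[
J(s)\,\tl(L;s)\sum_{N\in\cS,\ N\supseteq N_1}[N:N_1]^{-s}\,\tl(\Lambda_N;s)^{-1}.
\]
These agree by Lemma \ref{integral} and (\ref{weighted}). The formula follows by descending induction on $N_1$. If $L$ is maximal, every overlattice of $G_\alpha$ lies in $\cS$.
\end{proof}

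\begin{defn}
For an integral lattice $\Lambda$ and $g\in\Or(\Lambda_F)$, let
\[
\delta(g)=[\Lambda+(g-1)\Lambda^*:\Lambda]=[\Lambda^*:U_g],\qquad U_g=\{u\in\Lambda^*\mid gu-u\in\Lambda\}.
\]
For $\gamma\in\Or'(\Lambda)$ we have $U_{g\gamma}=\gamma^{-1}U_g$, and $\delta(g)=1$ only for $g\in\Or'(\Lambda)$. The \textbf{zeta function} of $\Lambda$ is
\[
Z(\Lambda;s)=\sum_{g\in\Or(\Lambda_F)/\Or'(\Lambda)}\delta(g)^{-s}.
\]
\end{defn}

\begin{thm}\label{zeta}
Let $\Lambda$ be an integral lattice of rank $r\ge1$. For $\operatorname{Re}s>0$ the series $Z(\Lambda;s+r-1)$ converges, and
\[
Z(\Lambda;s+r-1)=|d(\Lambda)|^{\frac{s+r-1}{2}}\prod_{i=1}^{r-1}(1+q^{-s-i})\cdot\cE(\Lambda;s).
\]
\end{thm}
\begin{proof}
We write $\doteq$ for equality up to a positive constant independent of $s$. Apply Theorem \ref{period} to $L=D(\Lambda)\cong H^r$, $M=\Lambda^-$ and $\alpha(x)=(x,0)$, so that $\alpha^\perp=\Lambda$. By Definition \ref{deflambda}, $J(s)\tl(L;s)\doteq\prod_{i=1}^{r-1}(1+q^{-s-i})$. Hence the right side of the assertion is
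\[
\doteq\int_{\Or(L)}\bigl|\det(\langle\alpha x_i,\gamma e_j\rangle)\bigr|^s\,d\gamma.
\]

Let $\mathcal X$ be the manifold of totally isotropic subspaces $\Gamma\subset L_F$ of dimension $r$. By Theorem \ref{witt}, $\Or(L)$ acts transitively on it. Let $\nu$ be the invariant probability measure. If the $\gamma e_j$ span $\Gamma$, they form a basis of $\Gamma\cap L$. So the integral is
\[
\doteq\int_{\mathcal X}[\Lambda^*:\pr_1(\Gamma\cap L)]^{-s}\,d\nu(\Gamma).
\]
The integrand vanishes unless $\pr_1$ is bijective on $\Gamma$, that is, unless $\Gamma$ is the graph $\Gamma_g$ of some $g\in\Or(\Lambda_F)$. The graphs form an open subset of $\mathcal X$, and $\pr_1(\Gamma_g\cap L)=U_g$. So the integrand is $\delta(g)^{-s}$ there.

We compare $\nu$ with a left Haar measure $dg$. The tangent space of $\mathcal X$ at $\Gamma$ is the space of alternating forms on $\Gamma$. Giving volume $1$ to the forms which are integral on $\Gamma\cap L$ defines an $\Or(L)$-invariant measure, hence a multiple of $\nu$. In the coordinate $\pr_1$ on $\Gamma_g$, these are the forms integral on $U_g$. In the same coordinate the map $(1,g):\Gamma_1\to\Gamma_g$ is the identity. So $dg$ gives a constant volume to the forms integral on $U_1=\Lambda^*$. The latter have index $\delta(g)^{r-1}$ in the former. Therefore $d\nu\doteq\delta(g)^{1-r}dg$, and our integral, which is finite, is
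\[
\doteq\int_{\Or(\Lambda_F)}\delta(g)^{1-r-s}\,dg\doteq Z(\Lambda;s+r-1).
\]

It remains to determine the constant. As $s\to+\infty$, the left side of the assertion tends to $1$. On the right, the contribution of an overlattice $\Lambda'$ is
\[
\phi(\Lambda'/\Lambda;s)\,[\Lambda':\Lambda]^{1-r-s}\,(1+O(q^{-s})),
\]
so that side tends to $1$ as well.
\end{proof}

\begin{para}\label{invariants}
Let $\Lambda=N\ominus H^t$ have rank $r$, and let $l$ be the rank of $N$. If $l$ is even, let $\xi=1,-1,0$ according as the extension of $F$ by a square root of $(-1)^{l/2}d(N)$ is trivial, unramified quadratic or ramified. Let $f$ be the order of its discriminant, and $\eta=1$. If $l$ is odd, let $\xi=0$, $f=\ord2$, and let $\eta=\pm1$ be the Clifford invariant of $N_F$. Put
\[
\cL(s)^{-1}=(1-\xi q^{-s-\frac r2})\prod_{i=1}^{\lfloor(r-1)/2\rfloor}(1-q^{-2s-2i}).
\]
These data are the same for all overlattices of $\Lambda$.
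\end{para}

\begin{thm}\label{FE}
For every virtual lattice, $\cE^*(\Lambda;s)=q^{-fs/2}\cL(s)^{-1}\cE(\Lambda;s)$ is a Laurent polynomial in $q^{-s/2}$, and
\[
\cE^*(\Lambda;1-r-s)=\eta\,\cE^*(\Lambda;s).
\]
\end{thm}
\begin{proof}
After adding hyperbolic planes to $N$, we may assume $j=l-t\ge0$. Theorem \ref{second} for $(H^j,N^-,0)$, together with (\ref{factor}), gives
\[
\sum_{\Lambda'\supseteq\Lambda}\cE(\Lambda';s)=|d(N)|^{-\frac{s+r-1}2}\,\frac{b(N;s+j)}{\lambda(H^j;s)},
\]
where $b$ is the Siegel series. In the notation of Theorem \ref{ikeda}, cancelling factors gives $\gamma_N(q^{-s-j})=\lambda(H^j;s)\cL(s)$. Put $u=s+\frac{r-1}2$, so that $s+j=u+\frac{l+1}2$. Then the right side is
\[
|d(N)|^{-\frac{r-1}4}\,q^{fu/2}\,\cL(s)\,\widetilde F_N(q^{-u}).
\]
So the assertions hold for $\sum_{\Lambda'}\cE^*(\Lambda';s)$, and for $\cE^*(\Lambda;s)$ by induction on $\ord d$.
\end{proof}

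\begin{rem}
The proof shows that $\cE$ arises from the normalized Siegel series by M\"obius inversion over overlattices, like the primitive Fourier coefficients of \cite{BR}. All terms on the right of Theorem \ref{second} have the same functional equation, so the left side has it too. For vertex lattices, functional equations with corrections from overlattices are obtained by another method in \cite{HLSYZ}.
\end{rem}

\section{The example of binary lattices}\label{SBIN}

\begin{para}
Let $\Lambda$ be an integral binary lattice which represents a unit. Up to a unit factor it is a quadratic order $R=\oo[\omega]$ with its norm form, and $R^*=(\omega-\bar\omega)^{-1}R$. As $\Or'(\Lambda)$ contains a reflection, we need only sum over rotations. These are the $g=z/\bar z$ with $z=a+b\omega\in R_F^\times$ and $a,b\in\oo$ coprime, where $z$ is unique up to $\oo^\times$. We have
\[
R+(g-1)R^*=R+b\bar z^{-1}R=\bar z^{-1}R,
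\]
so $\delta(g)=|z\bar z|^{-1}$. Let $\zeta(R;s)=\sum|z\bar z|^s$, summed over $(R\cap R_F^\times)/R^\times$. Then $Z(\Lambda;s)=(1-q^{-2s})\zeta(R;s)$, and
\[
\cE(\Lambda;s-1)=|d(\Lambda)|^{-\frac s2}(1-q^{-s})\,\zeta(R;s).
\]
This is the local factor of the trace of the Eisenstein series in \cite[Theorem 12.5]{H}. The lattice $ac-b^2$ is maximal, splits $H$ and has $k=3$ for every $p$. So its complements represent units, and (\ref{new}) becomes \cite[Theorem 12.6, 2.]{H}, now also for $p=2$.
\end{para}

\begin{para}
As a check of Theorem \ref{zeta} for an imprimitive form, take $Q=\pi xy$ on $\Lambda=\oo^2$, and put $X=q^{-s}$. There are two proper overlattices, both isometric to $H$. Hence
\[
\cE(\Lambda;s-1)=\frac{1+qX}{X}+2\,\frac{qX-1}{1-X}=\frac{X^{-1}+q-3+qX}{1-X}.
\]
On the other hand, rotations and reflections modulo $\Or'(\Lambda)$ are each parametrized by $t\in F^\times/(1+\pi\oo)$. With $j$ the ordinary absolute value of $\ord t$, a non-trivial class of rotations has $\delta=q^{j+2}$, and a class of reflections has $\delta=q^{j+1}$. So
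\[
Z(\Lambda;s)=1+(q-2)X^2+\frac{2(q-1)X^3+(q-1)X(1+X)}{1-X},
\]
which is indeed $X(1+X)\,\cE(\Lambda;s-1)$.
\end{para}

\section{A global orbit equation}\label{SGLOB}

\begin{para}
Let now $L$ be an integral $\Z$-lattice of signature $(m-2,2)$, let $M$ be positive definite of rank $n<m$, and let $\kappa$ be admissible. We define $G$, $\cS$ and $\Lambda_N$ as in \ref{glue}; then $\cS=\prod_p\cS_p$. With $c_i(s)=2\pi^{(s+i)/2}/\Gamma(\frac{s+i}2)$, where $\pi$ is now the real number, the Archimedean factors of \cite[\S6]{H} are
\[
\lambda_\infty(\Lambda;s)=\prod_{i=2}^{\operatorname{rank}\Lambda}c_i(s),\qquad \mu_\infty(s)=\prod_{i=m-n+1}^mc_i(s).
\]
Put $\tl=\lambda_\infty\prod_p\tl_p$, $\tm=\mu_\infty\prod_p\tm_p$, $\cE=\lambda_\infty^{-1}\prod_p\cE_p$ and $\phi=\prod_p\phi_p$.

For almost all $p$, both $\tl_p^{-1}$ and $\cE_p$ are the factor $\cL$ of \ref{invariants}. So these products, and by (\ref{weighted}) also $\tm$, converge for large $\operatorname{Re}s$ and continue meromorphically. For $\Lambda_N$, the product of the factors $\cL$ is holomorphic and non-zero at $s=0$; if $m-n=2$ the quadratic character is odd, by the signature. Let $v(N)$ be the number of primes at which $\Lambda_N$ is not genuine. By Theorem \ref{volume}, $\tl(\Lambda_N;s)^{-1}$ vanishes at $0$ to order exactly $v(N)$, and $\cE(\Lambda_N;s)$ to order at least $v(N)$. The $N$ with $v(N)=0$ correspond to the $\Or'(L\otimes\widehat\Z)$-orbits of adelic isometries $\alpha$ lifting $\kappa$.
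\end{para}

\begin{thm}\label{global}
We have the following identities of meromorphic functions, with $L'$ as in Theorem \ref{second}:
\begin{align*}
\tl(L;s)^{-1}\tm(L,M,\kappa;s)&=\sum_{N\in\cS}[N:G]^{-s}\,\tl(\Lambda_N;s)^{-1},\\
\sum_{L'}\phi(L'/L;s)\,\tl(L';s)^{-1}\tm(L',M,\kappa_{L'};s)&=\sum_{N\in\cS}\cE(\Lambda_N;s).
\end{align*}
\end{thm}
\begin{proof}
Multiply (\ref{weighted}), respectively Theorem \ref{second}, over all $p$, and use $\lambda_\infty(L;s)^{-1}\mu_\infty(s)=\lambda_\infty(\Lambda_N;s)^{-1}$.
\end{proof}

Differentiating, we obtain an equality of real numbers in place of the congruence of \cite[Theorem 10.5]{H}.

\begin{cor}
With $\alpha$ running over the adelic orbits, the derivative of $\tl(L;s)^{-1}\tm(L,M,\kappa;s)$ at $s=0$ is
\[
\sum_\alpha\Bigl((\tl^{-1})'(\alpha^\perp;0)-\log[G_\alpha:G]\cdot\tl^{-1}(\alpha^\perp;0)\Bigr)+\sum_{v(N)=1}(\tl^{-1})'(\Lambda_N;0).
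\]
If $L$ is maximal, it is also equal to
\[
\sum_\alpha\cE'(\alpha^\perp;0)+\sum_{v(N)=1}\cE'(\Lambda_N;0).
\]
The sums over $v(N)=1$ are empty if $G$ splits $n$ hyperbolic planes at every prime.
\end{cor}

\appendix
\section{Auxiliary facts}

\begin{thm}[Witt's theorem over local rings, {\cite[\S4]{Kn}}]\label{witt}
Let $E$ be a unimodular lattice, and let $P_1,P_2\subseteq E$ be submodules with $E/P_i$ torsion free. Every linear bijection $P_1\to P_2$ which preserves $Q$ extends to an element of $\Or(E)$.
\end{thm}

Recall that unimodular lattices satisfy $Q(E)\subseteq\oo$ by definition. There is no restriction on $p$.

\begin{lem}\label{count}
For finite $\oo$-modules $B\subseteq A$,
\[
\sum_{C\subseteq A,\ C\cap B=0}\phi(A/C;s)=\phi(B;s)\,[A:B]^{-s}.
\]
\end{lem}
\begin{proof}
Both sides are polynomials in $q^{-s}$, so we may take $s=-j$ with an integer $j\ge0$. By Nakayama's lemma, $\phi(A;-j)$ counts the $j$-tuples generating $\Hom(A,F/\oo)\cong A$, that is, the injections $A\to(F/\oo)^j$. The left side therefore counts the homomorphisms $A\to(F/\oo)^j$ which are injective on $B$, according to their kernel. The right side counts them according to their restriction to $B$, since $F/\oo$ is an injective module.
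\end{proof}

For an integral lattice $N$ of rank $l$, the Siegel series $b(N;\sigma)$ is the polynomial in $q^{-\sigma}$ whose value at large integers $\sigma$ is the density of representations of $N$ (equivalently, of $N^-$) by $H^\sigma$. This density is the fibre measure of \ref{measure} without the factor (\ref{factor}).

\begin{thm}[{\cite[Theorem 4.1]{Ik}, see \cite[\S2]{IK}}]\label{ikeda}
Let $\xi,f,\eta$ be as in \ref{invariants}, and put
\[
\gamma_N(X)=\frac{1-X}{1-\xi q^{l/2}X}\prod_{i=1}^{\lfloor l/2\rfloor}(1-q^{2i}X^2).
\]
Then $b(N;\sigma)=\gamma_N(q^{-\sigma})F_N(q^{-\sigma})$ with a polynomial $F_N$, and
\[
\widetilde F_N(X)=X^{-(\ord d(N)-f)/2}F_N(q^{-(l+1)/2}X)
\]
satisfies $\widetilde F_N(X^{-1})=\eta\widetilde F_N(X)$.
\end{thm}

\end{document}
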